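\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,scale={0.72,0.76}]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\trel}{t_{\mathrm{rel}}}

\begin{document}

\title[Metastability on the infinite hierarchical lattice]{Metastability on the infinite hierarchical lattice\\ at all subcritical temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
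We consider Glauber dynamics for Dyson's hierarchical Ising model, with pair potential $N^{-\alpha i}$ at hierarchical distance $i$ and $1<\alpha<2$. The volume is infinite, and the temperature is any fixed temperature below the critical one. In a magnetic field $h\downarrow0$, we show that the lifetime of the minus phase and the inverse spectral gap both equal $e^{[1+o(1)]\Gamma(h)}$. The barrier $\Gamma(h)$ is explicit: it is $h^{-(2-\alpha)/(\alpha-1)}$ times a non-constant periodic function of $\log h$. At zero field we show that the pure phases themselves relax by activation. The spin autocorrelation function descends a staircase, whose plateaus we compute to leading exponential order. It lies between two powers of time, but it has no decay exponent: the effective exponent oscillates forever over an explicit interval that does not depend on the temperature. For large finite blocks we identify the transition time and the shape of the critical droplet.
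\end{abstract}

\maketitle

\section{Introduction}\label{S1}

A ferromagnet that is prepared in its minus phase and then exposed to a weak positive field keeps its magnetisation for a long time. It changes phase only after a thermal fluctuation has produced a droplet of the plus phase that is large enough to survive. The theory of \emph{metastability} asks how long this takes and what the droplet looks like.

Many of the sharpest results concern a fixed finite graph in the limit of zero temperature, where only the energy matters \cite{OV05,BdH15}. For the \emph{hierarchical lattice} this problem was solved by den Hollander and Jovanovski \cite{dHJ}. A real magnet is in the opposite regime: the temperature is fixed, the volume is macroscopic and the field is weak. Entropy then competes with energy, and the barrier is a free energy. The benchmark in this regime is the theorem of Schonmann and Shlosman \cite{SS98} for $\Z^2$.

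In the present paper we treat the second regime on the infinite hierarchical lattice, at every temperature at which there is a phase transition. We show that on large scales the dynamics is governed by the zero-temperature energy landscape of \cite{dHJ}, with each spin replaced by the spontaneous magnetisation. This landscape has local minima on every scale. As a result, metastability also controls the relaxation \emph{inside} a pure phase at zero field. Such behaviour is usually associated with disorder, of which the model has none.

The paper is organised as follows. Section~\ref{S1.1} defines the model and Section~\ref{S1.2} the energy profile in terms of which the results are expressed. Section~\ref{S1.3} states the main theorems, and Section~\ref{S1.4} relates them to the literature. Section~\ref{S2} analyses the energy landscape and Section~\ref{S3} the Gibbs measures. The theorems are proved in Section~\ref{S4} (finite volume) and Section~\ref{S5} (infinite volume).

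\subsection{Ising model and Glauber dynamics on the hierarchical lattice}\label{S1.1}

Fix an integer $N\ge2$ and a number $\alpha\in(1,2)$, and put $\gamma=2-\alpha$. Let $\Lambda=\{0,1,2,\ldots\}$. An \emph{$n$-block} is a set $\{aN^n,\ldots,(a+1)N^n-1\}$, and $\Lambda^n$ is the $n$-block containing $0$. Throughout we write $L=N^n$. The hierarchical distance $d(x,y)$ is the least $n$ such that $x$ and $y$ lie in the same $n$-block. The pair potential is
\[
J(x,y)=J_{d(x,y)},\qquad J_i=N^{-\alpha i}.
\]
The interaction of a vertex with the exterior of its $n$-block adds up to
\[
\eta_n=\kappa N^{(1-\alpha)n},\qquad \kappa=\frac{N-1}{N^\alpha-N}.
\]
For $g\in\R$, let $\mu_{n,g}$ be the probability measure on $\{-1,+1\}^{\Lambda^n}$ proportional to $e^{-\beta\cH}$, where
\[
\cH(\sigma)=-\frac12\sum_{\{x,y\}\subset\Lambda^n}J(x,y)\sigma_x\sigma_y-\frac g2M,\qquad M=\sum_{x\in\Lambda^n}\sigma_x .
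\]
We write $M_B$ for the sum of the spins in a block $B$. In the infinite system with magnetic field $h$, the spins outside an $n$-block $B$ act on $B$ only through the uniform field
\begin{equation}\label{eq:gB}
g_B=h+\sum_{y\notin B}J(x,y)\sigma_y\in[h-\eta_n,h+\eta_n],\qquad x\in B .
\end{equation}
The plus and minus phases at $h=0$ are $\mu^\pm=\lim_n\mu_{n,\pm\eta_n}$. For $h>0$ we put $\mu_h=\lim_n\mu_{n,h+\eta_n}$, which decreases to $\mu^+$ as $h\downarrow0$. These measures are invariant under the isometries of $\Lambda$ and satisfy the FKG inequality. The spontaneous magnetisation is $m=m(\beta)=\mu^+(\sigma_0)$. It is positive for $\beta>\beta_c$, and $\beta_c$ is finite because $\alpha<2$ \cite{Dy69,BM87}. \emph{From now on $\beta>\beta_c$ is fixed.}

The spin at $x$ flips at the Metropolis rate
\[
c(x,\sigma)=\exp\Big(-\beta\Big[\sigma_x\Big(h+\sum_{y\ne x}J(x,y)\sigma_y\Big)\Big]_+\Big).
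\]
This defines an attractive Markov process with semigroup $P_t$, reversible with respect to the Gibbs measures \cite{Li85}. Its Dirichlet form is $\cE(f,f')=\frac12\sum_x\mu(c(x,\cdot)\nabla_xf\,\nabla_xf')$, where $\nabla_x f$ is the change in $f$ when $\sigma_x$ is flipped. We abbreviate $\cE(f)=\cE(f,f)$, and write $\gap(h)$ for the spectral gap in $L^2(\mu_h)$. The dynamics on $\Lambda^n$ in a field $g$ is defined in the same way, and $\trel(n,g)$ is its inverse spectral gap. The configuration with all spins $-1$ is denoted by $\boxminus$.

\subsection{The energy profile}\label{S1.2}

Let $q(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part of $x$, and define
\begin{equation}\label{eq:I}
I(v)=(1-N^{-\alpha})\sum_{i\in\Z}N^{\gamma i}\,q(vN^{-i}),\qquad v\ge0 .
\end{equation}
For integer $v$, this is the energy at zero field, relative to $\boxminus$, of the configuration in which the first $v$ spins are $+1$. So $I$ is the energy profile along the \emph{reference path} of \cite{dHJ}, extended to real $v$ by the scaling relation $I(Nv)=N^\gamma I(v)$. It is a function of Takagi type.

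The \emph{nucleation barrier} in a field $h>0$ is
\begin{equation}\label{eq:Gamma}
\Gamma(h)=\beta\max_{v\ge0}\,\big[m^2I(v)-mhv\big].
\end{equation}
At zero field the relevant droplets consist of a number of full blocks with a common parent. Their volumes form the set
\[
W=\{aN^r\colon 1\le a\le N-1,\ r\in\Z\},\qquad\text{and}\qquad I(aN^r)=N^{\gamma r}a\big[\kappa-(a-1)N^{-\alpha}\big].
\]
For $w\in W$ and $s>0$, define
\begin{equation}\label{eq:theta}
D(w)=\max_{0\le v\le w}I(v)-I(w),\qquad \theta(s)=\min\{I(w)\colon w\in W,\ D(w)>s\}.
\end{equation}
Think of $D(w)$ as the barrier that the droplet $w$ must cross in order to disappear, and of $\theta(s)$ as the energy of the cheapest droplet whose barrier exceeds $s$. By Lemma~\ref{lem:profile} below, $D$ is positive and strictly increasing on $W$. Hence $\theta$ is a step function, and $\theta(N^\gamma s)=N^\gamma\theta(s)$. Finally, put
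\[
\Sigma_k=\beta m^2N^{\gamma k},
\]
which will act as the effective inverse temperature for $k$-blocks.

\subsection{Main theorems}\label{S1.3}

\noindent$\bullet$ {\bf Nucleation in infinite volume.}

\begin{theorem}\label{thm:nucl}
{\rm (a)} Start the dynamics with field $h$ from $\boxminus$. As $h\downarrow0$, its law at time $e^{\lambda\Gamma(h)}$ converges weakly to $\mu^-$ if $0<\lambda<1$, and to $\mu^+$ if $\lambda>1$.\\
{\rm (b)} $\gap(h)=e^{-[1+o(1)]\Gamma(h)}$ as $h\downarrow0$.\\
{\rm (c)} $h^{\gamma/(\alpha-1)}\Gamma(h)$ is a positive, continuous, non-constant function of $\log h$ with period $(\alpha-1)\log N$.
\end{theorem}

\noindent$\bullet$ {\bf Relaxation at zero field.} For $h=0$, let $C(t)=\Cov_{\mu^-}(\sigma_0,P_t\sigma_0)$ be the equilibrium autocorrelation function. By symmetry it is the same in both phases.

\begin{theorem}\label{thm:auto}
For every $s>0$ outside the countable set $\{D(w)\colon w\in W\}$,
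\[
\lim_{k\to\infty}-\frac1{\Sigma_k}\log C\big(e^{s\Sigma_k}\big)=\theta(s).
\]
\end{theorem}

Since $C$ is continuous and non-increasing, this determines its behaviour along all sequences of times, in the following sense.

\begin{corollary}\label{cor:auto}
The set of limit points of $-\log C(t)/\log t$ as $t\to\infty$ is the interval
\[
\Big[\inf_{s>0}\frac{\theta(s)}s,\ \sup_{s>0}\frac{\theta(s)}s\Big].
\]
This interval lies in $(0,\infty)$, has positive length and does not depend on $\beta$.
\end{corollary}

For Dyson's original model, $N=2$, we have $\theta(s)=\kappa2^{\gamma r}$ when $2^{\gamma(r-1)}D(1)\le s<2^{\gamma r}D(1)$, and the interval is $[\kappa/D(1),\,2^\gamma\kappa/D(1)]$.

\medskip
\noindent$\bullet$ {\bf Transition time and critical droplet in a finite block.} For $b\in\R$ define
\[
\Phi_b(v)=m^2[I(v)-\kappa v]-mbv,\qquad v\in[0,1].
\]
Let $\Phi_b^\star$ be the maximum of $\Phi_b$ and $v^\star$ its smallest maximiser. For $b\ge0$ we have $\Phi_b^\star>0$ and $0<v^\star<1$. The \emph{profile at depth $r$} of a configuration on $\Lambda^n$ is the vector $U^{(r)}$ with entries $\frac12(1+M_B/(m|B|))$, where $B$ runs through the $N^r$ blocks of level $n-r$. Thus $V=U^{(0)}$ is the fraction of $\Lambda^n$ occupied by the plus phase. Let $\mathcal C_r^\star$ be the finite set of profiles obtained by averaging the indicator of $[0,v^\star]$ over the $N^r$ equal subintervals of $[0,1]$ and then applying an isometry of $\Lambda^r$.

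\begin{theorem}\label{thm:finite}
Let $b_n\ge0$ converge to $b$, consider the dynamics on $\Lambda^n$ in the field $g=b_nL^{1-\alpha}$, and let $\tau$ be the first time at which $V>v^\star$. As $n\to\infty$ the following hold.\\
{\rm (a)} $L^{-\gamma}\log\trel(n,g)\to\beta\Phi_b^\star$.\\
{\rm (b)} Starting from $\boxminus$ or from $\mu_{n,g}(\,\cdot\mid V\le v^\star)$, $L^{-\gamma}\log\tau\to\beta\Phi_b^\star$ in probability.\\
{\rm (c)} Starting from $\mu_{n,g}(\,\cdot\mid V\le v^\star)$, for every $r$ the distance from $U^{(r)}$ at time $\tau$ to $\mathcal C_r^\star$ tends to $0$ in probability.
\end{theorem}

At zero field, $b=0$ corresponds to free boundary conditions and $b=\kappa$ to plus boundary conditions.

\subsection{Discussion}\label{S1.4}

The range $1<\alpha<2$ is the whole range of exponents for which the infinite system exists and has a phase transition. In it, the theorems above carry the description of the communication height and of the critical configurations in \cite{dHJ} over to fixed temperature. They are statements at leading exponential order. We do not obtain the analogue of the prefactor computed in \cite{dHJ}.

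On $\Z^d$, Schonmann \cite{Sc94} found the order $h^{-(d-1)}$ of the logarithm of the lifetime at low temperature, and Schonmann and Shlosman \cite{SS98} found the sharp constant for $d=2$ at all subcritical temperatures. See also Bodineau, Graham and Wouts \cite{BGW13} and Gaudilli\`ere, Milanesi and Vares \cite{GMV20}. On $\Z^2$ the exponent is one third of the barrier, because droplets born far away grow and reach the origin. Theorem~\ref{thm:nucl} shows that no such reduction occurs here: the plus phase has to be nucleated again in every large block. For long-range chains, nucleation in the zero-temperature limit was studied by van Enter, Kimura, Ruszel and Spitoni \cite{EKRS19}.

The droplet picture behind Theorem~\ref{thm:auto} is due to Huse and Fisher \cite{HF87}. It predicts faster than polynomial decay for the pure Ising model on $\Z^d$, and much slower decay when disorder pins the droplets. Rigorous lower bounds in this spirit were obtained by Bodineau and Martinelli \cite{BMa02} and, for the dilute model, by Wouts \cite{Wo12}. Theorem~\ref{thm:auto} gives matching upper and lower bounds in a model where the pinning comes from the geometry. Agliari et al.\ \cite{ABG15} pointed out that Dyson's model has many metastable states. The same states make the relaxation time with plus boundary conditions a stretched exponential in the volume, whereas on $\Z^2$ it is polynomial \cite{GG26}.

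The proofs have three main steps. First, the Lee--Yang theorem shows that a large block with free boundary conditions reaches magnetisation $\pm m$ at negligible cost. This is what allows us to cover all $\beta>\beta_c$. The idea of continuing analytically in a weak field comes from Messager, Miracle-Sol\'e and Pfister \cite{MMP84}; see also \cite{Bo05}. Second, we show that no droplet, whatever its shape, improves on the droplets in $W$ (Lemma~\ref{lem:shrink}). Third, a differential inequality for covariances (Lemma~\ref{lem:cov}) transfers relaxation estimates from one block to the infinite system with no loss in the exponent. Using attractiveness to pass from finite to infinite volume is classical, see Martinelli and Olivieri \cite{MO94}. We also use canonical paths as in \cite{BKMP05} and weak Poincar\'e inequalities as in \cite{RW01}.

\section{The energy landscape}\label{S2}

This section is deterministic. In Section~\ref{S2.1} we show that $I$ is the isoperimetric profile of $\Lambda$. In Section~\ref{S2.2} we construct paths along which a droplet grows or shrinks. A \emph{path} is a sequence of sets in which consecutive sets differ by one vertex.

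\subsection{Isoperimetry}\label{S2.1}

For a finitely supported $u\colon\Lambda\to[0,1]$, let
\[
|u|=\sum_xu_x,\qquad E(u)=\sum_{x\neq y}J(x,y)\,u_x(1-u_y),
\]
where the second sum is over ordered pairs. We identify a finite set $A$ with its indicator, so that $E(A)$ is the interaction between $A$ and its complement. For $i\ge1$, let $u_B$ be the average of $u$ over an $i$-block $B$, and put
\[
\Delta_i(u)=\sum_{i\text{-blocks }B}q(u_B)-q(|u|N^{-i}).
\]
For $x,y\in[0,1]$, the difference $q(x)+q(y)-q(x+y)$ equals $2xy$ if $x+y\le1$ and $2(1-x)(1-y)$ otherwise. Hence $q$ is subadditive, $\Delta_i(u)\ge0$, and $\Delta_i(u)=0$ if and only if at most one $u_B$ lies in $(0,1)$.

\begin{lemma}\label{lem:profile}
{\rm (a)} $I$ is continuous and subadditive, $I(v)/v^\gamma$ is bounded away from $0$ and $\infty$, and $I(v)\ge\kappa v$ on $[0,1]$, with equality at $v=1$.\\
{\rm (b)} $E(A)\ge I(|A|)$, with equality when $A$ is an initial segment of a block. Moreover, there is a constant $C_0$ such that, for all $u$,
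\begin{equation}\label{eq:frac}
E(u)\ge I(|u|)-C_0+(1-N^{-\alpha})\sum_{i\ge2}N^{\gamma i}\Delta_i(u).
\end{equation}
{\rm (c)} For $w\in W$ let $\varphi_w=I(w)/w$. Then
\begin{equation}\label{eq:D}
D(w)=\max_{v\ge0}\,[I(v)-2\varphi_wv],\qquad \min_{v\ge w}I(v)=\min\{I(w')\colon w'\in W,\ w'\ge w\},
\end{equation}
and $D$ is positive and strictly increasing on $W$.
\end{lemma}

\begin{proof}
(a) The series \eqref{eq:I} converges locally uniformly because $0<\gamma<1$. So $I$ is continuous, subadditive and positive on $(0,\infty)$, and the bounds on $I(v)/v^\gamma$ follow by scaling. On $[0,1]$, the terms with $i\ge0$ add up to a concave function with values $0$ and $I(1)=\kappa$ at the endpoints.

(b) Write $J(x,y)=\sum_{i\ge d(x,y)}(J_i-J_{i+1})$. This gives
\[
E(u)=(1-N^{-\alpha})\sum_{i\ge1}N^{\gamma i}\sum_{i\text{-blocks }B}q(u_B)-N^{-\alpha}\sum_xq(u_x).
\]
For a set, the last term vanishes, and so do the terms with $i\le0$ in \eqref{eq:I}. This proves the first claim. In general, concavity gives $\sum_xq(u_x)\le N\sum_{1\text{-blocks}}q(u_B)$. Since $N(1-N^{-\alpha})\ge1$, the term $i=1$ dominates the last term, and \eqref{eq:frac} follows with $C_0=\sum_{i\le1}N^{\gamma i}$.

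(c) Let $w=aN^r$ with $1\le a\le N$, and extend $J_i$ and $\eta_i$ to all $i\in\Z$ by their formulas. Only the terms $i>r$ contribute to $I(w)$, so
\begin{equation}\label{eq:phi}
\varphi_w=\sum_{i>r}(J_i-J_{i+1})(N^i-w)=\eta_r-(a-1)N^rJ_{r+1}.
\end{equation}
In particular, $\varphi$ is strictly decreasing on $W$. Let $0\le v\le w$. For $i\le r$ we have $q((w-v)N^{-i})=q(vN^{-i})$. For $i>r$ we use that $q(x-y)=q(x)+q(y)-2y(1-x)$ when $0\le y\le x\le1$. Summing over $i$, we get
\begin{equation}\label{eq:reflect}
I(w-v)=I(w)+I(v)-2\varphi_wv .
\end{equation}
The function $I(v)-2\varphi_wv$ is subadditive and negative at $v=w$, so it attains its maximum in $[0,w]$. This gives the formula for $D(w)$. The function is positive for small $v>0$ by (a), so $D$ is positive and strictly increasing. Finally, for $a<N$ the terms $i>r$ add up to a concave function on $[aN^r,(a+1)N^r]$ that lies below $I$ and agrees with $I$ at the endpoints. This gives the second formula in \eqref{eq:D}.
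\end{proof}

\subsection{Growing and shrinking a droplet}\label{S2.2}

Write $E_\zeta(u)=E(u)-\zeta|u|$. The first lemma is the argument by which the metastable state is identified in \cite{dHJ} and \cite[Chapter 17]{BdH15}.

\begin{lemma}\label{lem:grow}
Let $\zeta\in\R$. Every $A\subseteq\Lambda^j$ is joined to $\Lambda^j$ by a path inside $\Lambda^j$ along which
\[
E_\zeta\le E_\zeta(A)+\max_{0\le v\le N^j}[I(v)-\zeta v].
\]
\end{lemma}

\begin{proof}
Take the sets $A\cup R_v$, where $R_v=\{0,\ldots,v-1\}$, and put $v'=|A\cap R_v|$. Since $E$ is submodular and $I$ is subadditive,
\[
E_\zeta(A\cup R_v)-E_\zeta(A)\le E_\zeta(R_v)-E_\zeta(A\cap R_v)\le I(v)-I(v')-\zeta(v-v')\le I(v-v')-\zeta(v-v').\qedhere
\]
\end{proof}

The second lemma is the combinatorial core of Theorem~\ref{thm:auto}.

\begin{lemma}\label{lem:shrink}
Let $w^-=aN^r$ and $w=(a+1)N^r$, where $1\le a\le N-1$ and $0\le r<j$. Every $A\subseteq\Lambda^j$ with $E(A)<\min_{v\ge w}I(v)$ is joined to $\emptyset$ by a path inside $\Lambda^j$ along which $E\le E(A)+D(w^-)$.
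\end{lemma}

\begin{proof}
It suffices to join each non-empty such $A$ to a set of strictly lower energy by a path with the stated bound, because this step can then be repeated.

By Lemma~\ref{lem:profile}(b), $|A|<w$. Let $i\ge0$ be maximal such that $A$ is a union of $i$-blocks. Then $i\le r$, and since $|A|$ and $w$ are both multiples of $N^i$,
\[
|A|\le w-N^i .
\]
By maximality, some $(i+1)$-block contains an $i$-block $K\subseteq A$ and an $i$-block $K'$ disjoint from $A$. Let $\varphi=\sum_{y\notin A}J(x,y)$ for $x\in K$, which does not depend on $x$. Let $B_l$ be the $l$-block containing $K$. Then $|B_l\setminus A|\ge N^i$ for $i<l\le r$, and $|B_l\setminus A|\ge N^l-w+N^i$ for $l>r$. Using \eqref{eq:phi} twice, we obtain
\[
\varphi=\sum_{l>i}(J_l-J_{l+1})\,|B_l\setminus A|\ \ge\ \varphi_w+N^iJ_{i+1}\ \ge\ \varphi_w+N^rJ_{r+1}=\varphi_{w^-}.
\]

\emph{Case $\varphi>\eta_i/2$.} Remove the vertices of $K$ in order. After $v$ removals the energy has changed by $I(v)-2\varphi v$, which is at most $D(w^-)$ by \eqref{eq:D}. The total change is $N^i(\eta_i-2\varphi)<0$.

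\emph{Case $\varphi\le\eta_i/2$.} Each vertex of $K'$ interacts with $A$ with total strength $\varphi'=\eta_i-\varphi+N^iJ_{i+1}$, and $\varphi'>\eta_i/2\ge\varphi_{w^-}$. Add the vertices of $K'$ in order. After $v$ additions the energy has changed by $I(v)-2\varphi'v\le D(w^-)$. The total change is $N^i(\eta_i-2\varphi')<0$.
\end{proof}

\section{Equilibrium at fixed temperature}\label{S3}

In Section~\ref{S3.1} we study a single block in a weak field. In Section~\ref{S3.2} we deduce that the magnetisations of sub-blocks are distributed as at very low temperature. In Section~\ref{S3.3} we control the field $g_B$ in a pure phase.

\subsection{One block in a weak field}\label{S3.1}

Let $m_n(g)=\mu_{n,g}(\sigma_0)$, which is odd and increasing in $g$. Let $\nu_n$ be the law of $M$ under $\mu_{n,0}$.

\begin{lemma}\label{lem:LY}
{\rm (a)} Uniformly for $g=bL^{1-\alpha}$ with $b$ in a compact subset of $(0,\infty)$, we have $m_n(g)\to m$ and $\eta_nm_n'(g)\to0$. Moreover, for each $\delta>0$ there is a $c>0$ such that $\mu_{n,g}(|M/L-m|>\delta)\le e^{-cL^\gamma}$ for large $n$.\\
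{\rm (b)} For every $K>0$, uniformly in $M$, $\nu_n(M)\le\exp\big(-KL^\gamma(|M|/L-m)_++o(L^\gamma)\big)$.\\
{\rm (c)} There are integers $M_n^*$ with $M_n^*/L\to m$ and $\nu_n(\pm M_n^*)=e^{-o(L^\gamma)}$.
\end{lemma}

\begin{proof}
The Lee--Yang theorem \cite{LY52} states that the partition function of a finite ferromagnetic Ising model does not vanish when the field has positive real part. Hence
\[
\psi_n(z)=L^{-\gamma}\log\mu_{n,0}\big(e^{\beta zL^{1-\alpha}M/2}\big)
\]
is analytic on $\{\operatorname{Re}z>0\}$. The functions $\beta z/2-\psi_n(z)$ have non-negative real part and are bounded at $z=1$, so $(\psi_n)$ is a normal family.

For real $b$ we have $\psi_n'(b)=\frac\beta2m_n(bL^{1-\alpha})$. Let $b\ge\kappa$ and $g=bL^{1-\alpha}\ge\eta_n$. By monotonicity in the boundary condition, for every $r\le n$,
\[
m\le m_n(\eta_n)\le m_n(g)\le m_r(g+\eta_r).
\]
Letting $n\to\infty$ and then $r\to\infty$, we find that $\psi_n'(b)\to\beta m/2$ for $b\ge\kappa$. By Vitali's theorem, $\psi_n'\to\beta m/2$ and $\psi_n''\to0$ locally uniformly on the whole half-plane. This gives the two limits in (a). On $\R$ the functions $\psi_n$ are even, uniformly Lipschitz and vanish at $0$, so $\psi_n(b)\to\beta m|b|/2$ locally uniformly.

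The tail bound in (a) now follows from Chernoff's inequality with tilts $\pm b/2$, and (b) follows from Chernoff's inequality with tilts $\pm2K/\beta$. For (c), fix $b,\delta>0$. By (a), for large $n$ some value $M$ with $|M/L-m|\le\delta$ has $\mu_{n,g}$-probability at least $1/(2L+2)$. Then $\nu_n(M)\ge e^{-\beta bL^\gamma/2}/(2L+2)$. Let $b,\delta\downarrow0$ slowly.
\end{proof}

\subsection{Coarse-graining}\label{S3.2}

Write $n=k+j$, where $j$ is fixed and $k\to\infty$. Let $g=bL^{1-\alpha}$ with $b$ in a compact subset of $\R$. All error terms are uniform in $b$. We index the $k$-blocks of $\Lambda^n$ by $x\in\Lambda^j$ and denote their magnetisations by $M_x$. A \emph{cell} is the set of configurations with a given vector $\bM=(M_x)$, and $\pi(\bM)$ is its $\mu_{n,g}$-probability. The number of cells is polynomial in $L$, hence $e^{o(\Sigma_k)}$. Two cells are \emph{adjacent} if they differ in one coordinate. For $A\subseteq\Lambda^j$, the \emph{corner} $\bM^A$ has $M_x=M_k^*$ on $A$ and $M_x=-M_k^*$ elsewhere.

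Write $M_x=mN^k(2u_x-1)$, with $u=0$ outside $\Lambda^j$, and let $\bar u$ be $u$ truncated to $[0,1]$. The interaction between different $k$-blocks depends on $\bM$ only. Expanding it, we get the exact formula
\begin{equation}\label{eq:cell}
\pi(\bM)=\frac1Z\,e^{-\Sigma_kE_\zeta(u)}\prod_{x\in\Lambda^j}\nu_k(M_x),\qquad\zeta=\Big(\kappa+\frac bm\Big)N^{(1-\alpha)j},
\end{equation}
where $E_\zeta$ is extended to real $u$ as a polynomial. Conditionally on a cell, the $k$-blocks are independent. Put $e_\zeta=\min_{A\subseteq\Lambda^j}E_\zeta(A)$. The minimum is attained at $\emptyset$ or at $\Lambda^j$. The scaling relation for $I$ gives
\begin{equation}\label{eq:scale}
\Sigma_k\big[I(N^jv)-\zeta N^jv\big]=\beta L^\gamma\Phi_b(v),\qquad\Sigma_ke_\zeta=\beta L^\gamma\min\Phi_b .
\end{equation}

\begin{lemma}\label{lem:cells}
{\rm (a)} For every $K>0$, $\pi(\bM)\le\exp\big(-\Sigma_k[E_\zeta(\bar u)-e_\zeta+K\|u-\bar u\|_1-o(1)]\big)$.\\
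{\rm (b)} $\pi(\bM^A)=\exp\big(-\Sigma_k[E_\zeta(A)-e_\zeta+o(1)]\big)$.\\
{\rm (c)} Every cell $\bM$ is joined to a corner by a chain of at most $N^j$ steps between adjacent cells, all of which have probability at least $\pi(\bM)e^{-o(\Sigma_k)}$.
\end{lemma}

\begin{proof}
The polynomial $E_\zeta$ is Lipschitz on the bounded range of $u$. So Lemma~\ref{lem:LY}(b) bounds $Z\pi(\bM)$ by $\exp(-\Sigma_k[E_\zeta(\bar u)+K\|u-\bar u\|_1-o(1)])$, while Lemma~\ref{lem:LY}(c) gives $Z\pi(\bM^A)=\exp(-\Sigma_k[E_\zeta(A)+o(1)])$. Since $E_\zeta$ is affine in each coordinate, its minimum over $[0,1]^{\Lambda^j}$ is $e_\zeta$. Summing over the cells, we get $Z=\exp(-\Sigma_k[e_\zeta+o(1)])$, which proves (a) and (b).

For (c), replace the coordinates one at a time by $\pm M_k^*$, choosing the sign that makes $E_\zeta$ smaller. The exponent in \eqref{eq:cell} is affine in the coordinate being replaced. So, by Lemma~\ref{lem:LY}(b,c), each step reduces the probability by a factor of at most $e^{o(\Sigma_k)}$.
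\end{proof}

For $u\in[0,1]^{\Lambda^r}$, let $v(u)=N^{-r}|u|$ and
\[
\Delta^{(r)}(u)=(1-N^{-\alpha})\sum_{i=0}^{r}N^{\gamma(i-r)}\Delta_i(u),
\]
where $\Delta_0$ is defined by the same formula as $\Delta_i$. This function is continuous. It vanishes if and only if each level has at most one block with average in $(0,1)$. Sorting the children of each block by decreasing average, we see that
\begin{equation}\label{eq:eqcase}
v(u)=v^\star\ \text{ and }\ \Delta^{(r)}(u)=0\quad\Longleftrightarrow\quad u\in\mathcal C_r^\star .
\end{equation}

\begin{proposition}\label{prop:LDP}
Let $b_n\to b\in\R$ and $g=b_nL^{1-\alpha}$. Under $\mu_{n,g}$, the variable $V$ satisfies the large deviation principle with speed $\beta L^\gamma$ and rate function $\Phi_b-\min\Phi_b$ on $[0,1]$. The profile $U^{(r)}$ satisfies the large deviation upper bound with rate function $\Phi_b(v(u))-\min\Phi_b+m^2\Delta^{(r)}(u)$ on $[0,1]^{\Lambda^r}$. Both rate functions are infinite elsewhere.
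\end{proposition}

\begin{proof}
For the upper bounds take $j\ge r+2$, and combine Lemma~\ref{lem:cells}(a) with \eqref{eq:frac} and \eqref{eq:scale}, keeping the levels $j-r\le i\le j$ in \eqref{eq:frac}. The only loss is $C_0\Sigma_k=O(N^{-\gamma j})L^\gamma$. For the lower bound apply Lemma~\ref{lem:cells}(b) to $A=\{0,\ldots,\lfloor vN^j\rfloor-1\}$. In both cases let $j\to\infty$ after $k\to\infty$.
\end{proof}

Because the sequence $(b_n)$ is arbitrary, the resulting estimates are uniform for $b$ in compact sets.

\subsection{The field in a pure phase}\label{S3.3}

\begin{lemma}\label{lem:field}
Let $h=0$. There is a $c_0>0$ such that, for large $n$ and every $n$-block $B$,
\[
\mu^-\big(g_B>-\tfrac12m\eta_n\big)\le e^{-c_0L^\gamma}.
\]
\end{lemma}

\begin{proof}
Take $B=\Lambda^n$. Call level $i$ \emph{good} if the average spin in $\Lambda^i\setminus\Lambda^{i-1}$ is at most $-m/2$. If all levels above $i$ are good, then $g_{\Lambda^i}\le-\frac12m\eta_i$. This event depends only on the spins outside $\Lambda^i$. Conditionally on it, Lemma~\ref{lem:LY}(a) and spin-flip symmetry give $M_{\Lambda^i}\le-\frac56mN^i$, except with probability $e^{-cN^{\gamma i}}$. Whatever the spins outside $\Lambda^{i-1}$, we have $g_{\Lambda^{i-1}}\ge-\eta_{i-1}$. So by monotonicity and the same lemma, $M_{\Lambda^{i-1}}\ge-\frac76mN^{i-1}$, except with probability $e^{-cN^{\gamma i}}$. The two bounds together imply that level $i$ is good, because $5N-7\ge3(N-1)$.

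Hence $i$ is the highest bad level with probability at most $2e^{-cN^{\gamma i}}$. Under $\mu_{r,-\eta_r}$, with all spins outside $\Lambda^r$ equal to $-1$, every level above $r$ is good. Sum over $n<i\le r$ and let $r\to\infty$.
\end{proof}

\section{Dynamics in a finite block}\label{S4}

In Section~\ref{S4.1} we turn paths in the energy landscape into functional inequalities. In Section~\ref{S4.2} we prove Theorem~\ref{thm:finite}.

\subsection{From paths to Poincar\'e inequalities}\label{S4.1}

We need a crude bound for the $k$-blocks, which is the cut-width bound of \cite{BKMP05}.

\begin{lemma}\label{lem:crude}
There is a constant $C_1=C_1(N,\alpha,\beta)$ such that $\trel(k,g)\le e^{C_1\Sigma_k}$ for all $k$ and all $|g|\le1+\kappa$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_{k,g}$. Given $\sigma$ and $\sigma'$, let $\xi_v$ and $\xi_v'$ be obtained from them by exchanging their first $v$ spins. This is a bijection on pairs, and $\mu(\sigma)\mu(\sigma')\le e^{2\beta I(v)}\mu(\xi_v)\mu(\xi_v')$. Writing $f(\sigma')-f(\sigma)$ as a telescopic sum along $(\xi_v)$ and applying the Cauchy--Schwarz inequality, we get
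\[
\Var(f)\le N^k\sum_{v<N^k}e^{2\beta I(v)}\mu\big((\nabla_vf)^2\big).
\]
The flip rates are bounded below, and $I(v)=O(N^{\gamma k})$ for $v\le N^k$.
\end{proof}

We return to the setting of Section~\ref{S3.2}.

\begin{lemma}\label{lem:poincare}
Let $A_0\subseteq\Lambda^j$ and $H,\Theta\ge0$. Suppose that every $A\subseteq\Lambda^j$ satisfies one of the following conditions:
\begin{itemize}
\item[(i)] $A$ is joined to $A_0$ by a path inside $\Lambda^j$ along which $E_\zeta\le E_\zeta(A)+H$;
\item[(ii)] $E_\zeta(A)-e_\zeta\ge\Theta$.
\end{itemize}
Then, under $\mu_{n,g}$, for all $f$,
\begin{equation}\label{eq:weakP}
\Var(f)\le e^{\Sigma_k[H+C_1+o(1)]}\,\cE(f)+e^{-\Sigma_k[\Theta-o(1)]}\,\|f\|_\infty^2 .
\end{equation}
The last term can be omitted if {\rm (i)} holds for all $A$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_{n,g}$, and let $\Var_x$ be the variance conditionally on the spins outside the $k$-block $x$. By Lemma~\ref{lem:crude},
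\[
Q:=\sum_x\mu(\Var_xf)\le e^{C_1\Sigma_k}\cE(f).
\]
Let $\bar f(\bM)$ be the mean of $f$ on a cell. We claim that
\begin{equation}\label{eq:two}
\pi(\bM)\Var(f\mid\bM)\le Q,\qquad[\pi(\bM)\wedge\pi(\bM')]\,[\bar f(\bM)-\bar f(\bM')]^2\le2Q
\end{equation}
for adjacent $\bM$ and $\bM'$. The first bound is the Efron--Stein inequality for the product measure $\mu(\cdot\mid\bM)$. For the second, let $x$ be the coordinate that differs. The configuration $\xi$ outside $x$ has the same law $\rho$ on both cells. Given $\xi$, let $p,p'$ be the probabilities of the values $M_x,M_x'$, and let $a,a'$ be the corresponding conditional means of $f$. Then $(p\wedge p')(a-a')^2\le2\Var_xf$. Also, $\mu(\xi)p=\pi(\bM)\rho(\xi)$ and $\mu(\xi)p'=\pi(\bM')\rho(\xi)$. Multiplying by $\mu(\xi)$, summing over $\xi$ and using Jensen's inequality, we get \eqref{eq:two}.

Now bound $\Var(f)$ by $\sum_\bM\pi(\bM)\,\mu([f-\bar f(\bM^{A_0})]^2\mid\bM)$. Join each cell $\bM$ to a corner $\bM^A$ by Lemma~\ref{lem:cells}(c). If $A$ satisfies (i), continue along the corners of the path to $A_0$. The resulting chain has length bounded in terms of $j$, and by Lemma~\ref{lem:cells}(b) all its cells have probability at least $\pi(\bM)e^{-\Sigma_k[H+o(1)]}$. By \eqref{eq:two}, the contribution of $\bM$ is at most $e^{\Sigma_k[H+o(1)]}Q$. If $A$ satisfies (ii), then $\pi(\bM)\le e^{-\Sigma_k[\Theta-o(1)]}$. Summing over the $e^{o(\Sigma_k)}$ cells gives \eqref{eq:weakP}.
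\end{proof}

We will also use the following elementary bound. Let $\mathcal X$ be an event that depends on the spins in one $n$-block. In a stationary reversible process, the rate of entering $\mathcal X$ equals the rate of leaving it, which is at most $L\mu(\mathcal X)$. Therefore
\begin{equation}\label{eq:visit}
\mathbb P_\mu(\text{the process visits }\mathcal X\text{ by time }t)\le(1+tL)\,\mu(\mathcal X).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{S4.2}

Write $\mu=\mu_{n,g}$, and let
\[
\cS=\{V\le v^\star\},\qquad\partial\cS=\{|V-v^\star|\le1/(mL)\}.
\]
A single flip changes $V$ by $1/(mL)$, so the process can enter or leave $\cS$ only through $\partial\cS$. We first note that $\Phi_b>0$ on $(0,v^\star]$. Indeed, if $\Phi_b(v)\le0$ for some $v\in(0,v^\star)$, then subadditivity would make $v^\star-v$ a smaller maximiser. Since $\min\Phi_b=\Phi_b(1)$, Proposition~\ref{prop:LDP} gives
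\begin{equation}\label{eq:bottle}
\frac{\mu(\partial\cS)}{\mu(\cS)}\le e^{-[\beta\Phi_b^\star-o(1)]L^\gamma},\qquad\mu(\cS^c)=e^{-o(L^\gamma)},\qquad\mu(M/L\mid\cS)\to-m .
\end{equation}

(a) We have $\cE(1_\cS)\le L\mu(\partial\cS)$ and $\Var(1_\cS)=\mu(\cS)\mu(\cS^c)$, so \eqref{eq:bottle} gives the lower bound on $\trel$. For the upper bound, apply Lemma~\ref{lem:poincare} with $A_0=\Lambda^j$. By Lemma~\ref{lem:grow} and \eqref{eq:scale}, condition (i) holds for all $A$ with $\Sigma_kH=\beta L^\gamma\Phi_{b_n}^\star$. Hence
\[
L^{-\gamma}\log\trel(n,g)\le\beta\Phi_b^\star+C_1\beta m^2N^{-\gamma j}+o(1),
\]
and we let $j\to\infty$.

(b) Every configuration has probability at least $e^{-O(L)}$. So the standard spectral bound shows that
\begin{equation}\label{eq:mix}
\max_{\sigma,\sigma'}\Big|\frac{P_t(\sigma,\sigma')}{\mu(\sigma')}-1\Big|\le e^{-L}\qquad\text{for }t\ge L^2\,\trel(n,g)\text{ and large }n.
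\end{equation}
In each time interval of length $L^2\trel(n,g)$ the process therefore reaches $\cS^c$ with probability at least $\frac12\mu(\cS^c)$. This gives the upper bound on $\tau$ from any starting point. Starting from $\mu(\cdot\mid\cS)$, the lower bound follows from \eqref{eq:visit} and \eqref{eq:bottle}. By attractiveness it also holds starting from $\boxminus$.

(c) Let $\mathcal X$ be the part of $\partial\cS$ on which $U^{(r)}$ is at distance at least $\delta$ from $\mathcal C_r^\star$. By Proposition~\ref{prop:LDP}, \eqref{eq:eqcase} and compactness, $\mu(\mathcal X)/\mu(\cS)\le e^{-(\beta\Phi_b^\star+c)L^\gamma}$ for some $c>0$ and all large $n$. By \eqref{eq:visit} and (b), with probability tending to $1$ the process does not visit $\mathcal X$ up to time $\tau$. \qed

\section{Dynamics in infinite volume}\label{S5}

In Section~\ref{S5.1} we prove the inequality that links one block to the infinite system. We use it in Sections~\ref{S5.2} and \ref{S5.3} to prove Theorems~\ref{thm:nucl} and \ref{thm:auto}.

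\subsection{A differential inequality for covariances}\label{S5.1}

Let $\mu$ be $\mu_h$ if $h>0$ and $\mu^-$ if $h=0$. Fix $n$. For an $n$-block $B$, let $\mu_B$, $\Cov_B$, $\cE_B$ and $P_t^B$ refer to the system in $B$ with the outside spins frozen, which is a copy of the system on $\Lambda^n$ in the field $g_B$. Put
\[
F_t=P_t\sigma_0,\qquad G_B(t)=L^{-1}\Cov(M_B,F_t),\qquad G(t)=\sup_BG_B(t).
\]
By attractiveness, $F_t$ is an increasing function of the spins. So $0\le G_B\le1$ by the FKG inequality, and
\begin{equation}\label{eq:CG}
0\le\Cov(\sigma_x,F_t)\le L\,G(t)\qquad\text{for all }x .
\end{equation}
Moreover,
\begin{equation}\label{eq:deriv}
-L\,G_B'(t)=\cE(M_B,F_t)=\mu\big(\cE_B(M_B,F_t)\big)\ge0 .
\end{equation}

\begin{lemma}\label{lem:cov}
Let $\cI$ be a closed interval on which $m_n'\le1/(4\eta_n)$, and let $p=\mu(g_B\notin\cI)$. Suppose that $T>0$ and $\varepsilon\ge0$ are such that, for all $B$ and $t$,
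\begin{equation}\label{eq:R}
L^{-1}\mu\big(\Cov_B(P_T^BM_B,F_t)\big)\le\tfrac14G(t)+\varepsilon .
\end{equation}
Then $G(t)\le(3/4)^{\lfloor t/(4TL)\rfloor}+16p+4\varepsilon$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Conditioning on the spins outside $B$, we have
\begin{equation}\label{eq:split}
G_B(t)=L^{-1}\mu\big(\Cov_B(M_B,F_t)\big)+\Cov\big(m_n(g_B),F_t\big).
\end{equation}
For the first term we use the identity
\[
\Cov_B(M_B,F_t)=\int_0^T\cE_B(P_s^BM_B,F_t)\,ds+\Cov_B(P_T^BM_B,F_t).
\]
Raising one spin in $B$ increases $M_B$ by $2$, increases $P_s^BM_B$ by at most $2L$, and does not decrease $F_t$. Hence $\cE_B(P_s^BM_B,F_t)\le L\,\cE_B(M_B,F_t)$. By \eqref{eq:deriv} and \eqref{eq:R}, the first term in \eqref{eq:split} is at most $-TL\,G_B'(t)+\frac14G(t)+\varepsilon$.

For the second term, let $\hat g$ be the point of $\cI$ nearest to $g$. Replacing $m_n(g_B)$ by $m_n(\hat g_B)$ changes the covariance by at most $4p$. The function $g/(4\eta_n)-m_n(\hat g)$ is non-decreasing in $g$, and $g_B$ is increasing in the spins. So the FKG inequality and \eqref{eq:gB} give
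\[
\Cov\big(m_n(\hat g_B),F_t\big)\le\frac{\Cov(g_B,F_t)}{4\eta_n}\le\frac14G(t).
\]

Altogether, $G_B\le-TL\,G_B'+\frac12G+4p+\varepsilon$. Integrate this over $[t,t+4TL]$ and use that $G_B$ and $G$ are non-increasing. This yields $G(t+4TL)\le\frac34G(t)+4p+\varepsilon$, and the claim follows by iteration.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nucl}}\label{S5.2}

(c) The function $\Gamma$ is finite, positive and convex, and $\Gamma(N^{1-\alpha}h)=N^\gamma\Gamma(h)$ by scaling. This gives everything except non-constancy. Suppose that $\Gamma$ is a pure power. Then the maximiser in \eqref{eq:Gamma} is $-\Gamma'(h)/(\beta m)$, which takes every positive value as $h$ varies. In particular, $v=1$ is a maximiser for some $h$. This is impossible, because \eqref{eq:reflect} shows that $[I(1-v)-I(1)]/v\to\infty$ as $v\downarrow0$.

\medskip
For (a) and (b), fix a small $\delta>0$ and let $n=n(h)$ be minimal such that $\eta_n\le\delta h$. Let $\cI=[h-\eta_n,h+\eta_n]$. For $g\in\cI$, the number $b=gL^{\alpha-1}$ stays in a compact subset of $(0,\infty)$ as $h\downarrow0$, and $L^\gamma$ is comparable to $\Gamma(h)$. We have
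\[
\beta L^\gamma\Phi_b(v)=\beta\big[m^2I(Lv)-m(g+m\eta_n)Lv\big].
\]
For small $\delta$ the right-hand side is negative for $v\ge1$, so $\beta L^\gamma\Phi_b^\star=\Gamma(g+m\eta_n)$. By continuity and scaling,
\begin{equation}\label{eq:compare}
\big|\beta L^\gamma\Phi_b^\star-\Gamma(h)\big|\le\delta'\,\Gamma(h)\qquad\text{for all }g\in\cI,
\end{equation}
where $\delta'\to0$ as $\delta\to0$, uniformly in $h$. It suffices to argue along sequences $h\downarrow0$ for which $hL^{\alpha-1}$ converges. Let $\cS$ be the set of Section~\ref{S4.2} for the limit of $(h+\eta_n)L^{\alpha-1}$. Since $\Phi_b$ is decreasing in $b$, Proposition~\ref{prop:LDP} gives, for small $h$ and all $g\in\cI$,
\begin{equation}\label{eq:unif}
\mu_{n,g}(\partial\cS)\le e^{-(1-2\delta')\Gamma(h)}\mu_{n,g}(\cS),\qquad\mu_{n,g}(\cS)\le\tfrac12 .
\end{equation}

(a) Let $t=e^{\lambda\Gamma(h)}$, and let $\rho$ be a weak limit point of the law at time $t$. By \eqref{eq:gB} and attractiveness, the process restricted to any $n$-block lies between the block dynamics with fields $h-\eta_n$ and $h+\eta_n$.

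Suppose that $\lambda>1+2\delta'$. By Theorem~\ref{thm:finite}(a), \eqref{eq:mix} and \eqref{eq:compare}, the lower process is in equilibrium at time $t$. So $\rho(\sigma_x)\ge m$ for all $x$, by Lemma~\ref{lem:LY}(a). The law at any time is dominated by $\mu_h$, so $\rho$ is dominated by $\mu^+$. Two stochastically ordered measures with the same one-site means coincide, and so $\rho=\mu^+$.

Suppose that $0<\lambda<1-2\delta'$. Start the upper process from $\mu_{n,g}(\cdot\mid\cS)$ with $g=h+\eta_n$. By \eqref{eq:visit} and \eqref{eq:unif}, it stays in $\cS$ up to time $t$ with probability tending to $1$. Its law at time $t$ is bounded by $\mu_{n,g}/\mu_{n,g}(\cS)$, and so it is within $o(1)$ of $\mu_{n,g}(\cdot\mid\cS)$ in total variation. By \eqref{eq:bottle} and the symmetry of the block, $\rho(\sigma_x)\le-m$ for all $x$. On the other hand, for fixed $r$ the process in $\Lambda^r$ dominates the block dynamics with field $-\eta_r$, and $t\to\infty$. So $\rho$ dominates $\mu_{r,-\eta_r}$ on $\Lambda^r$ for every $r$, and hence dominates $\mu^-$. Therefore $\rho=\mu^-$. Since $\delta$ is arbitrary, this proves (a).

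(b) Averaging \eqref{eq:unif} over the field, and using $1_\cS$ as a test function under $\mu_h$, we get $\gap(h)\le2Le^{-(1-2\delta')\Gamma(h)}$.

For the converse we apply Lemma~\ref{lem:cov} with $T=e^{(1+2\delta')\Gamma(h)}$. The condition on $m_n'$ holds by Lemma~\ref{lem:LY}(a), and $p=0$. By Theorem~\ref{thm:finite}(a), \eqref{eq:mix} and \eqref{eq:compare}, the oscillation of $P_T^BM_B$ over the spins in $B$ is at most $\frac12$. So $\frac14M_B-P_T^BM_B$ is increasing in these spins, and the FKG inequality gives
\[
\mu_h\big(\Cov_B(P_T^BM_B,F_t)\big)\le\tfrac14\mu_h\big(\Cov_B(M_B,F_t)\big)\le\tfrac14L\,G_B(t).
\]
The last step holds because the second term in \eqref{eq:split} is non-negative. Thus \eqref{eq:R} holds with $\varepsilon=0$. By \eqref{eq:CG} and invariance under isometries, all covariances $\Cov(\sigma_x,P_t\sigma_y)$ decay at least at the rate $\log(4/3)/(4TL)$. For a local function $f$ there is a finite linear combination $\ell$ of spins, with non-negative coefficients, such that $\ell\pm f$ are both increasing. The FKG inequality then gives $\Cov(f,P_tf)\le\Cov(\ell,P_t\ell)$. Local functions are dense in $L^2(\mu_h)$, so $\gap(h)\ge\log(4/3)/(4TL)$. Let $h\downarrow0$ and then $\delta\downarrow0$. \qed

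\subsection{Proof of Theorem~\ref{thm:auto} and Corollary~\ref{cor:auto}}\label{S5.3}

Let $\underline\theta(s)$ and $\overline\theta(s)$ be the lower and upper limits of $-\Sigma_k^{-1}\log C(e^{s\Sigma_k})$. Since $\Sigma_{k+1}=N^\gamma\Sigma_k$, both satisfy the same scaling relation as $\theta$. For an $n$-block, let $\cI=[-\eta_n,-\frac12m\eta_n]$. By Lemma~\ref{lem:field},
\begin{equation}\label{eq:p}
p=\mu^-(g_B\notin\cI)\le e^{-c_0L^\gamma}.
\end{equation}
For $g=bL^{1-\alpha}\in\cI$ we have $\min\Phi_b=0$ and
\begin{equation}\label{eq:brange}
-\kappa/m\le\kappa+b/m\le\kappa/2 .
\end{equation}

\medskip\noindent
{\bf Upper bound on $C$.} Let $w^-<w$ be the consecutive elements of $W$ with $D(w^-)<s<D(w)$, so that $\theta(s)=\min_{v\ge w}I(v)$ by Lemma~\ref{lem:profile}(c). We will show that
\begin{equation}\label{eq:goal1}
\underline\theta(s)\ge\theta(s)-1\qquad\text{if }w^-\ge1\text{ and }s>D(w^-)+C_1+2 .
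\end{equation}
For general $s$, the conditions in \eqref{eq:goal1} hold for $N^{\gamma r}s$ when $r$ is large. Scaling back and letting $r\to\infty$ then gives $\underline\theta(s)\ge\theta(s)$.

Let $n=k+j$ and $g\in\cI$. By \eqref{eq:brange}, $\zeta\le\eta_j/2$ and $|\zeta|\le\eta_j/m$. Since $E(A)\ge\eta_j|A|$ for $A\subseteq\Lambda^j$, we have $E_\zeta\ge E/2$ and $e_\zeta=0$. Sets with $E(A)\le2\theta(s)+s$ have bounded size, by Lemma~\ref{lem:profile}. We can therefore fix $j$ so large that $|E_\zeta-E|\le1$ on all such sets, $N^j>w$, and $p\le e^{-\theta(s)\Sigma_k}$.

If $E(A)<\theta(s)$, then Lemma~\ref{lem:shrink} shows that $A$ satisfies condition (i) of Lemma~\ref{lem:poincare} with $A_0=\emptyset$ and $H=D(w^-)+2$. If $E(A)\ge\theta(s)$, then $E_\zeta(A)\ge\theta(s)-1$. Hence \eqref{eq:weakP} holds with this $H$ and with $\Theta=\theta(s)-1$, uniformly in $g\in\cI$.

Take $T=e^{s'\Sigma_k}$ with $H+C_1<s'<s$. We have $\frac d{dt}\Var_B(P_t^Bf)=-2\cE_B(P_t^Bf)$. So \eqref{eq:weakP} and Gronwall's lemma give, when $g_B\in\cI$,
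\[
\Var_B(P_{T/2}^Bf)\le e^{-\Sigma_k[\Theta-o(1)]}\qquad\text{for all }f\text{ with }\|f\|_\infty\le1 .
\]
By reversibility and the Cauchy--Schwarz inequality,
\[
L^{-1}\Cov_B(P_T^BM_B,F_t)=\Cov_B\big(P_{T/2}^B(M_B/L),\,P_{T/2}^BF_t\big)\le e^{-\Sigma_k[\Theta-o(1)]}.
\]
When $g_B\notin\cI$, the left-hand side is at most $1$. Thus \eqref{eq:R} holds with $\varepsilon=e^{-\Sigma_k[\Theta-o(1)]}+p$. The condition on $m_n'$ in Lemma~\ref{lem:cov} holds by Lemma~\ref{lem:LY}(a) and symmetry. For $t=e^{s\Sigma_k}$, the term $(3/4)^{\lfloor t/(4TL)\rfloor}$ is doubly exponentially small in $\Sigma_k$. Since $L=e^{o(\Sigma_k)}$, Lemma~\ref{lem:cov} and \eqref{eq:CG} give $C(t)\le e^{-\Sigma_k[\Theta-o(1)]}$. This is \eqref{eq:goal1}.

\medskip\noindent
{\bf Lower bound on $C$.} Choose $w\in W$ with $D(w)>s$ and $I(w)=\theta(s)$, and put $C_2=\kappa/m$. We will show that
\begin{equation}\label{eq:goal2}
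\overline\theta(s)\le I(w)+C_2w\qquad\text{if }w\text{ is small enough and }s<D(w)-2C_2w .
\end{equation}
Under the substitution $(w,s)\mapsto(N^{-r}w,N^{-\gamma r}s)$ the terms $C_2w$ become negligible as $r\to\infty$, because $\gamma<1$. So \eqref{eq:goal2} implies $\overline\theta(s)\le\theta(s)$ for all $s$.

Take $n=k$, and choose $v_0\in(0,w)$ with $I(v_0)=I(w)+D(w)$. Let
\[
\cS=\{V>v_0\},\qquad\partial\cS=\{|V-v_0|\le1/(mL)\},
\]
viewed as events for the spins in $\Lambda^n$. For $g\in\cI$, \eqref{eq:brange} gives $|\beta L^\gamma\Phi_b(v)-\Sigma_kI(v)|\le C_2v\,\Sigma_k$. For small $w$, the probability $p$ in \eqref{eq:p} is negligible compared to $e^{-\Sigma_kI(v_0)}$. Applying Proposition~\ref{prop:LDP} conditionally on the field, we obtain
\[
\mu^-(\cS)\ge e^{-\Sigma_k[I(w)+C_2w+o(1)]},\qquad\mu^-(\partial\cS)\le e^{-\Sigma_k[I(w)+D(w)-C_2w-o(1)]}.
\]
For $t=e^{s\Sigma_k}$ we therefore have $(1+tL)\mu^-(\partial\cS)=o(\mu^-(\cS))$.

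The function $f=M/L+m=2mV$ has mean zero under $\mu^-$, is bounded by $2$, and is at least $2mv_0$ on $\cS$. By \eqref{eq:visit}, for large $k$,
\[
\mu^-(1_\cS P_tf)\ge2mv_0\,\mu^-(\cS)-4(1+tL)\,\mu^-(\partial\cS)\ge mv_0\,\mu^-(\cS).
\]
The Cauchy--Schwarz inequality gives $\Var(P_tf)\ge(mv_0)^2\mu^-(\cS)$. Finally, $f$ is an average of centred spins, so $\Var(P_tf)\le\Var(P_t\sigma_0)=C(2t)\le C(t)$. This proves \eqref{eq:goal2} and completes the proof of Theorem~\ref{thm:auto}.

\medskip\noindent
{\bf Proof of the corollary.} Write $\log t=s_t\Sigma_{k_t}$ with $s_t\in[1,N^\gamma)$. The function $C$ is non-increasing. So, along any sequence of times with $s_t\to s$, Theorem~\ref{thm:auto} places the limit points of $-\log C(t)/\log t$ between $\theta(s-)/s$ and $\theta(s+)/s$. The same theorem shows that $\theta(s)/s$ is a limit point for all $s$ outside a countable set. Since $C$ is continuous, the limit points form a closed interval, which must be the stated one. The function $\theta(s)/s$ is periodic in $\log s$, is bounded away from $0$ and $\infty$, and is not constant because $\theta$ is a step function. It depends only on $N$ and $\alpha$. \qed

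\end{document}
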